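\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\sh}{\mathbf{s}}
\newcommand{\source}{\mathfrak{s}}
\newcommand{\target}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\perf}{\operatorname{per}}
\newcommand{\Dfd}{\mathcal{D}_{\mathrm{fd}}}
\newcommand{\cZ}{\mathcal{Z}}

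\title{Quivers with potentials and arbitrary actions of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act by dg automorphisms on the complete Ginzburg dg algebra $\Gamma_{Q,W}$, over an algebraically closed field of any characteristic. We give necessary and sufficient conditions for the skew group dg algebra $\Gamma_{Q,W}G$ to be derived Morita equivalent to the Ginzburg dg algebra of a quiver with potential. When they hold, the action can be linearized, and the new potential and the equivalence are then given by closed formulas. The action need not fix $W$, and $|G|$ may vanish in the field. For a linear action on $kQ$, we prove that such an equivalence exists for every invariant potential if and only if the stabilizers of the strongly connected components of $Q$ have invertible order.
\end{abstract}

\maketitle

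\section{Introduction}\label{sec:intro}

A quiver with potential $(Q,W)$ in the sense of \cite{DWZ} determines a $3$-Calabi--Yau dg algebra, the Ginzburg dg algebra $\Gamma_{Q,W}$ \cite{Gin}. Both the Jacobian algebra and the generalized cluster category are built from it. If a finite group $G$ acts on $\Gamma_{Q,W}$, one would like to know whether the skew group dg algebra $\Gamma_{Q,W}G$ comes again from a quiver with potential $(Q_G,W_G)$, and if so from which one.

The quiver $Q_G$ was found by Demonet \cite{Dem}, after Reiten and Riedtmann \cite{RR}. The potential was determined in \cite{AP} for groups of order $2$ and in \cite{GP} for certain actions of cyclic groups. Giovannini, Pasquali and Plamondon \cite{GPP} treated all abelian groups, and gave an explicit isomorphism from $\Gamma_{Q_G,W_G}$ onto an idempotent subalgebra of $\Gamma_{Q,W}G$. For general finite groups, Le Meur proved that $W_G$ exists \cite{LM1} and expressed its coefficients through pairings of intertwiners \cite{LM2}. A relative version is due to Wu \cite{Wu}. These results rest on three hypotheses: $|G|$ is invertible in the ground field, the action is linear on the arrows, and the potential is invariant.

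In this paper we remove all three hypotheses and determine exactly when the conclusion holds. The answer is Theorem~\ref{thm:main}. For an arbitrary action, $\Gamma_{Q,W}G$ is derived Morita equivalent to the Ginzburg dg algebra of a quiver with potential if and only if
\begin{itemize}
\item the stabilizers of the vertices have invertible order;
\item the twist $\chi$, which records the action on the loops of degree $-2$, is inner;
\item after a change of generators making the action linear, the potential has a representative $W'$ with $g(W')=\chi(g)W'$ exactly, and not only up to rotation of cycles.
\end{itemize}
The last condition depends only on a Sylow subgroup, and is automatic if $|G|$ is invertible. When the conditions hold, Theorem~\ref{thm:iso} and Proposition~\ref{prop:coeff} give $W_G$ and the isomorphism explicitly. We take $W$ without quadratic terms here, which is no loss of generality (Remark~\ref{rmk:reduction}).

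For linear actions and invariant potentials we obtain the optimal hypothesis on the characteristic (Theorem~\ref{thm:sharp}). The conclusion holds for every invariant $W$ precisely when the stabilizer of each strongly connected component of $Q$ has invertible order. If one allows the hyperpotentials of Ladkani \cite{Lad}, then the stabilizers of the vertices are all that matters.

Several ingredients have earlier sources. Under the three classical hypotheses, Section~\ref{sec:iso} only gives a short route to what is known from \cite{GPP,LM1,LM2}. Its use of traces on semisimple algebras follows the treatment of McKay quivers in \cite{Gin,BSW}. The twist is a form of the homological determinant, whose role for smash products is well known \cite{RRZ}. The necessity of our conditions relies on Proposition~\ref{prop:recognize}, which recognizes Ginzburg dg algebras from their derived categories. In characteristic zero that statement can be deduced from Van den Bergh's theorem \cite{VdB}. We follow his approach through exact Calabi--Yau structures, and show that in dimension three it can be carried out without dividing by any integer.

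Section~\ref{sec:notation} fixes the conventions. In Section~\ref{sec:sga} we linearize the action and compare cycles of $Q$ with cycles of $Q_G$, and in Section~\ref{sec:iso} we construct the isomorphism. Section~\ref{sec:recognize} proves the recognition result and Section~\ref{sec:main} the two main theorems. Examples are in Section~\ref{sec:example}, and the symbols are listed in Section~\ref{sec:index}.

\section{Notation and conventions}\label{sec:notation}

\subsection{Basics}\label{subsec:basics}
The ground field $k$ is algebraically closed of characteristic $p\geq0$. Quivers are finite and paths are composed from right to left. An arrow $a$ has source $\source(a)$ and target $\target(a)$, and a vertex is identified with its idempotent.

\begin{defin}\label{def:model}
A \emph{model} is a dg algebra $A$ whose underlying graded algebra is the degreewise completed path algebra of a quiver with arrows in degrees $0,-1,-2$, and whose differential is continuous and preserves the arrow ideal $\m$. We write $Q$ for the subquiver of degree $0$, $S=kQ_0$, $V$ for the span of all arrows, and $M=V^0$. The model is \emph{minimal} if $dV\subseteq\m^2$.
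\end{defin}

The linear and quadratic parts of an element are its components of path length one and two. For an $S$-bimodule $X$ we put $X_\cyc=\bigoplus_{i\in Q_0}iXi$. The \emph{rotation} $r\colon MA\to A$ is defined by
\begin{equation}\label{eq:r}
r\Big(\sum_{a\in Q_1}a\,y_a\Big)=\sum_{a\in Q_1}y_a\,a,\qquad y_a\in\source(a)A .
\end{equation}
It commutes with $d$. On cycles of $Q$ of length $n$ we set $\sh=1+r+\dots+r^{n-1}$.

Two dg algebras are \emph{derived Morita equivalent} if some dg bimodule induces an equivalence of their derived categories. This is the case for quasi-isomorphic dg algebras. It is also the case for $\Lambda$ and $e\Lambda e$ if the idempotent $e$ is \emph{full}, that is, $\Lambda e\Lambda=\Lambda$. Such an equivalence preserves the category $\perf$ of compact objects. Hence it preserves the category $\Dfd$ of objects with finite-dimensional total cohomology.

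For a model $A$, the category $\Dfd A$ is the thick subcategory generated by $S=A/\m$. The dg module $\m=V\otimes_SA$ is perfect, as one sees by filtering $V$ by degree. Therefore
\begin{equation}\label{eq:smooth}
\Dfd A\subseteq\perf A .
\end{equation}

\subsection{Quivers with potentials}\label{subsec:qp}
Let $\Cyc_Q$ be the space of possibly infinite linear combinations of cycles of length at least $2$. A \emph{potential} is an element of $\Cyc_Q/(1-r)\Cyc_Q$. A \emph{hyperpotential} \cite{Lad} is an element $\omega=\sum_a a\,\omega_a$ of $\Cyc_Q$ with $r\omega=\omega$, where $\omega_a\in\source(a)\widehat{kQ}$. Either is called \emph{reduced} if it has no quadratic part. A potential $W$ gives the hyperpotential $\sh W=\sum_a a\,\partial_aW$. If $p=0$, every hyperpotential arises in this way.

The Ginzburg dg algebra $\Gamma(Q,\omega)$ is the model obtained from $Q$ by adding a reverse arrow $a^*$ of degree $-1$ for each $a\in Q_1$ and a loop $t_i$ of degree $-2$ for each $i\in Q_0$. With $t=\sum_it_i$, its differential is
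\[
da^*=\omega_a,\qquad dt=\sum_{a\in Q_1}(aa^*-a^*a).
\]
We write $M^*$ for the span of the $a^*$, and $\Gamma_{Q,W}=\Gamma(Q,\sh W)$. A dg algebra is \emph{of Ginzburg type} if it is derived Morita equivalent to $\Gamma_{Q',W'}$ for some quiver with potential $(Q',W')$.

\begin{lemma}\label{lem:pair}
Let $A$ be a model. Let $z\in A^{-2}_\cyc$ and $x=\sum_{a\in Q_1}a\,\xi_a$, with $\xi_a\in\source(a)A^{-1}\target(a)$, satisfy $dz=x-rx$. Then $\omega=dx$ is a hyperpotential, and
\[
a\mapsto a,\qquad a^*\mapsto\xi_a,\qquad t_i\mapsto iz
\]
defines a continuous morphism of dg algebras $\Gamma(Q,\omega)\to A$. It is an isomorphism if the linear parts of the $\xi_a$ and of the $iz$ form bases of $V^{-1}$ and $V^{-2}$.
\end{lemma}

\begin{proof}
We have $0=d^2z=\omega-r\omega$. The equations $d\xi_a=\omega_a$ and $dz=\sum_a[a,\xi_a]$ say that the map commutes with $d$. A morphism of completed path algebras which fixes the vertices and is bijective on $\m/\m^2$ is bijective.
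\end{proof}

\subsection{Skew group algebras}\label{subsec:sga}
Let $G$ be a finite group acting on a model $A$ by dg automorphisms. The skew group dg algebra is $AG=\bigoplus_{g\in G}Ag$, with $gyg^{-1}=g(y)$ and $d(yg)=(dy)g$.

The action preserves $\m=\on{rad}(A^0)\oplus A^{<0}$. It is thus continuous, and induces actions on $S=A/\m$ and $V=\m/\m^2$. These extend to an action on the graded algebra underlying $A$, which we call the \emph{linear part} of the given action. An action is \emph{linear} if it equals its linear part, and it then commutes with $r$. We write $G_i$ for the stabilizer of a vertex $i\in A/\m$. The action is \emph{tame} if $|G_i|\neq0$ in $k$ for all $i$.

Now let $A=\Gamma(Q,\omega)$, and suppose that the action is linear or that $\omega$ is reduced. In both cases the linear part commutes with the component of $d$ which raises length by one. For the linear part we have $g(t)=\chi(g)t$, for a unique unit $\chi(g)$ of $S$. Consequently
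\begin{equation}\label{eq:chi}
\chi(gh)=\chi(g)\,g(\chi(h)),\qquad
g\Big(\sum aa^*\Big)=\chi(g)\sum aa^*,\qquad
g\Big(\sum a^*a\Big)=\chi(g)\sum a^*a .
\end{equation}
Apply $r$ to the second equation and compare with the third. This shows that $\chi(g)$ has the same coefficient at both ends of each arrow, so $\chi(g)$ is central in $A$.

\begin{defin}\label{def:inner}
We call $\chi$ the \emph{twist} of the action. It is \emph{inner} if there is a unit $u$ of $SG$ such that
\[
uy=yu\quad(y\in kQ),\qquad gug^{-1}=\chi(g)^{-1}u\quad(g\in G)
\]
in the algebra $(kQ)G$ formed with the linear part of the action.
\end{defin}

Suppose that $G$ acts on $kQ$ preserving $Q_0$ and $M$, and that $W$ is an invariant potential. Letting $G$ act on $M^*$ contragrediently and setting $g(t_i)=t_{g(i)}$, we obtain the \emph{standard action} on $\Gamma_{Q,W}$. It is linear with $\chi=1$, so one can take $u=1$. This is the setting of \cite{GPP,LM1} when $|G|\neq0$ in $k$.

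\section{Skew group algebras for tame actions}\label{sec:sga}

We first show that tameness cannot be avoided, and that it suffices for linearizing the action.

\begin{prop}\label{prop:tame}
Let $G$ act on a model $A$. If $AG$ is derived Morita equivalent to a model, then the action is tame.
\end{prop}

\begin{proof}
By \eqref{eq:smooth} we have $\Dfd(AG)\subseteq\perf(AG)$, so the $AG$-module $A/\m$ is perfect. Let $H=G_i$. Since $AG$ is free of finite rank over $AH$, the module $A/\m$ is perfect over $AH$, and so is its one-dimensional summand $k_i$ at the vertex $i$. Thus $\on{Ext}^*_{AH}(k_i,k_i)$ has finite total dimension.

The $H$-invariant morphism $A\to k_i$ induces a retraction $AH\to kH$ of the inclusion. Restriction along these two maps exhibits $H^*(H,k)$ as a direct summand of $\on{Ext}^*_{AH}(k_i,k_i)$. If $p$ divides $|H|$, then $H^*(H,k)$ is infinite-dimensional \cite{Swa}. Hence $|H|\neq0$ in $k$.
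\end{proof}

\begin{nota}
We fix a set $\tilde I$ of representatives of the $G$-orbits in $Q_0$.
\end{nota}

\begin{lemma}\label{lem:linearize}
Let $G$ act tamely on a model $A$. There is a continuous graded algebra automorphism $\alpha$ of $A$, inducing the identity on $A/\m$ and $\m/\m^2$, such that $\alpha^{-1}g\alpha$ is the linear part of $g$ for all $g\in G$.
\end{lemma}

\begin{proof}
Write $g\cdot i$ for the induced action on $Q_0$. For $j$ in the orbit of $i\in\tilde I$, consider the element $|G_i|^{-1}\sum_{g\cdot i=j}g(i)$ of $A^0$. These elements are permuted by $G$, and each is congruent to its vertex $j$ modulo $\m$. Iterating $y\mapsto3y^2-2y^3$ turns them, in the limit, into idempotents $j'$ with the same two properties.

The sum map $\bigoplus_jj'A^0\to A^0$ is a map of finitely generated projective modules which is bijective modulo the radical, so it is bijective. The components $j''$ of $1$ are then orthogonal idempotents, permuted by $G$ and congruent to the vertices. The unit $c=\sum_jj''j\in1+\m$ satisfies $j''=cjc^{-1}$. After conjugating by $c$, we may assume that $G$ permutes the idempotents $j\in A$.

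The element $\theta=\sum_{i\in\tilde I}|G_i|^{-1}i$ satisfies $\sum_gg(\theta)=1$. If $\sigma\colon\m/\m^2\to\m$ is the section with image $V$, then
\begin{equation}\label{eq:average}
v\longmapsto\sum_{g\in G}g\big(\theta\,\sigma(g^{-1}v)\big)
\end{equation}
is an equivariant section of graded $S$-bimodules. Let $\alpha$ be the identity on $S$ and this section on $V$.
\end{proof}

In the rest of this section the action on $A$ is tame and linear. Put $\Lambda=AG$ and $L=SG$. The algebra $L\cong\prod_{i\in\tilde I}\on{Mat}_{[G:G_i]}(kG_i)$ is semisimple, and $\Lambda$ is the completed tensor algebra of $VG$ over $L$.

\begin{nota}\label{not:QG}
The vertices of $Q_G$ are the pairs $v=(i,\rho)$, where $i\in\tilde I$ and $\rho$ is an irreducible representation of $G_i$. Choose a primitive idempotent $\epsilon_\rho\in kG_i$ affording $\rho$, and put
\[
e_v=i\,\epsilon_\rho,\qquad e=\sum_ve_v,\qquad \tau_v=\frac{\dim\rho}{|G_i|}.
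\]
The arrows $v\to w$ of $Q_G$ are the elements of a chosen basis of $e_w(MG)e_v$.
\end{nota}

This is the quiver of \cite{Dem}. We have $LeL=L$ and $eLe=\prod_vke_v$, and $X\mapsto eXe$ is a monoidal equivalence from $L$-bimodules to $eLe$-bimodules. Hence $e\Lambda e$ is a model with arrow span $e(VG)e$ and with $Q_G$ as its quiver of degree $0$. It is minimal if $A$ is.

Define $\tr\colon L\to k$ by $\tr(ig)=1$ if $g=1$ and $\tr(ig)=0$ otherwise. The form $\tr(ll')$ is symmetric and nondegenerate, with dual bases $(gi)$ and $(ig^{-1})$. We have $\tr(e_v)=\tau_v$, and in particular $\tau_v\neq0$.

\begin{defin}\label{def:theta}
Let $\Lambda^L$ be the centralizer of $L$ in $\Lambda$. We define
\[
\Theta\colon\Lambda^L\to(e\Lambda e)_\cyc,\quad \Theta(y)=\sum_v\tau_v\,e_vye_v,
\qquad\qquad
\Nm\colon\Lambda\to\Lambda,\quad \Nm(y)=\sum_{g\in G}\sum_{i\in Q_0}giyig^{-1}.
\]
\end{defin}

Formula \eqref{eq:r} with $y_a\in\source(a)\Lambda$ defines $r\colon M\Lambda\to\Lambda$, which commutes with conjugation by $G$. The model $e\Lambda e$ has its own rotation, defined with the arrows of $Q_G$. The weights $\tau_v$ make the two rotations agree.

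\begin{lemma}\label{lem:theta}
The map $\Theta$ is bijective with inverse $\Nm$. It preserves degree and length, commutes with $d$, identifies $M\Lambda\cap\Lambda^L$ with the domain of $r$ in $(e\Lambda e)_\cyc$, and commutes with $r$. In particular it commutes with $\sh$ in degree $0$.
\end{lemma}

\begin{proof}
Choose matrix units $\varepsilon^v_{jl}$ for $L$ with $\varepsilon^v_{11}=e_v$. The bases $(\varepsilon^v_{jl})$ and $(\tau_v^{-1}\varepsilon^v_{lj})$ are dual for $\tr$. The tensor $\sum gi\otimes ig^{-1}$ does not depend on the pair of dual bases, so
\[
\Nm(y)=\sum_v\tau_v^{-1}\sum_{j,l}\varepsilon^v_{jl}\,y\,\varepsilon^v_{lj}.
\]
It follows that $\Nm$ takes values in $\Lambda^L$, that it vanishes on $[L,\Lambda]$, and that $\Theta\Nm(y)=\sum_ve_vye_v$ for $y\in e\Lambda e$. If $y\in\Lambda^L$ and $\Theta(y)=0$, then $ey=0$, whence $y\in LeLy=0$. This proves the first claim.

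The claims on degree, length and $d$ are clear. The claim on domains holds because $M\Lambda=(MG)\Lambda$ is an $L$-bimodule with $e(M\Lambda)e=e(MG)e\cdot e\Lambda e$. Finally, for $a\in Q_1$, $h\in G$ and $y\in\Lambda$,
\[
r\Nm(ahy)=\sum_{g}g\,r\big(ahy\,\target(a)\big)\,g^{-1}=\sum_gg\,\source(a)hya\,g^{-1}=\Nm(hya)=\Nm(yah).
\]
By linearity, $r\Nm(by)=\Nm(yb)$ for every arrow $b$ of $Q_G$.
\end{proof}

\section{Explicit isomorphism}\label{sec:iso}

Here $G$ acts tamely and linearly on $\Gamma=\Gamma(Q,\omega)$, the twist is inner, and $u$ is as in Definition~\ref{def:inner}. We keep the notation of Section~\ref{sec:sga}, with $\Lambda=\Gamma G$.

\begin{nota}\label{not:f}
Let $(MG)^\vee$ be the $L$-bimodule of right $L$-linear maps $MG\to L$. It has the basis $(g\delta_a)_{g\in G,\,a\in Q_1}$, where $\delta_a$ sends $a$ to $\source(a)$ and the other arrows of $Q$ to $0$. Each $f\in(MG)^\vee$ extends to a right $\Lambda$-linear map $M\Lambda=MG\otimes_L\Lambda\to\Lambda$.

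By Morita theory, $e_v(MG)^\vee e_w$ is the space of linear maps $e_w(MG)e_v\to ke_v$. For an arrow $b\colon v\to w$ of $Q_G$, let
\[
f_b=\sum_{g,a}\mu^b_{g,a}\,g\,\delta_a\qquad(\mu^b_{g,a}\in k)
\]
be the element of this space which sends $b$ to $e_v$ and the other arrows of $Q_G$ to $0$.
\end{nota}

\begin{thm}\label{thm:iso}
The element $\omega_G=\Theta(u\omega)$ is a hyperpotential on $Q_G$. There is a continuous isomorphism of dg algebras $\Phi\colon\Gamma(Q_G,\omega_G)\to e\,\Gamma G\,e$ given by:
\begin{itemize}
\item in degree $0$, $\Phi(v)=e_v$ and $\Phi(b)=b$;
\item in degree $-1$, $\Phi(b^*)=\tau_{\target(b)}\sum_{g,a}\mu^b_{g,a}\,g\,u\,a^*$;
\item in degree $-2$, $\Phi(t_v)=\tau_v\,e_v\,u\,t$.
\end{itemize}
If $\omega=\sh W$ for some $W\in\Cyc_Q$ with $g(W)=\chi(g)W$ for all $g\in G$, then $\omega_G=\sh W_G$, where
\[
W_G=\Theta(uW)=\sum_{v=(i,\rho)}\frac{\dim\rho}{|G_i|}\;e_v\,uW\,e_v .
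\]
\end{thm}

\begin{proof}
If $y\in\Gamma_\cyc$ satisfies $g(y)=\chi(g)y$ for all $g$, then $uy\in\Lambda^L$ by the definition of $u$. This applies to $t$, to $\sum aa^*$ by \eqref{eq:chi}, and to $\omega=d(\sum aa^*)$. Put $x_0=u\sum aa^*=\sum a\,(ua^*)$. Then
\[
d(ut)=x_0-rx_0,\qquad dx_0=u\omega .
\]
By Lemma~\ref{lem:theta}, the elements $z=\Theta(ut)$ and $x=\Theta(x_0)$ satisfy $dz=x-rx$ and $dx=\omega_G$. Writing $x=\sum_bb\,\xi_b$, we find
\[
\xi_b=f_b(x)=\tau_{\target(b)}f_b(x_0)=\Phi(b^*),\qquad e_vz=\Phi(t_v).
\]
By Lemma~\ref{lem:pair}, $\omega_G$ is a hyperpotential and $\Phi$ is a morphism of dg algebras.

Since $x_0$ and $ut$ commute with $L$, the maps
\[
(MG)^\vee\to M^*G,\quad f\mapsto f(x_0),\qquad\qquad L\to(St)G,\quad l\mapsto lut
\]
are morphisms of $L$-bimodules. They are surjective because $u$ is a unit, hence bijective by dimension. So the $\xi_b$ and the $e_vz$ are bases of $e(M^*G)e$ and $e(StG)e$, and $\Phi$ is an isomorphism.

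In the last statement, $uW\in\Lambda^L$, and $\sh(uW)=u\,\sh W$ because $u$ commutes with the arrows. Lemma~\ref{lem:theta} gives $\sh\Theta(uW)=\Theta(u\omega)$.
\end{proof}

The coefficients of $\omega_G$ and $W_G$ are given by the next formula, with $y=u\omega$ and $y=uW$.

\begin{prop}\label{prop:coeff}
Let $y\in\Lambda^L$ have degree $0$, and let $y_n$ be its component of length $n$. The coefficient of a cycle $b_1\cdots b_n$ of $Q_G$ in $\Theta(y)$ is $\tr\big(f_{b_n}\cdots f_{b_1}(y_n)\big)$.
\end{prop}

\begin{proof}
Let $v=\target(b_1)$. We have $f_{b_1}(y_n)=f_{b_1}(e_vy_ne_v)$. On paths of $Q_G$, the map $f_b$ removes a leftmost arrow $b$ and kills the other paths. Hence $f_{b_n}\cdots f_{b_1}(y_n)=\lambda e_v$, where $\lambda$ is the coefficient of $b_1\cdots b_n$ in $e_vye_v$. Its trace is $\tau_v\lambda$.
\end{proof}

\begin{rmk}
Let $G$ be abelian of invertible order and let the action be standard. Then $W$ has the invariant representative $|G|^{-1}\sum_gg(W)$. Multiplying $W_G$, $\Phi(b^*)$ and $\Phi(t_v)$ by $|G|$ recovers the main theorem of \cite{GPP}. This common factor has to be removed when $p$ divides $|G|$.
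\end{rmk}

\section{Recognizing Ginzburg dg algebras}\label{sec:recognize}

No group appears in this section. We begin by recalling some standard facts, valid in every characteristic.

Let $A$ be a model. Its Koszul dual is the augmented $A_\infty$-category $E=S\oplus(V[1])^*$ with set of objects $Q_0$. It lives in degrees $0,\dots,3$, and $m_n$ is dual to the component $V\to V^{\otimes_Sn}$ of $d$.

Let $\Omega$ be the complex of continuous one-forms of $A$ over $S$ modulo commutators. Its elements are uniquely written as $\sum_cy_c\,Dc$, where $c$ runs over all arrows of $A$ and $y_c\in\source(c)A\target(c)$. The universal derivation and the graded commutator give chain maps
\[
D\colon\m_\cyc\to\Omega,\qquad \beta\colon\Omega\to\m_\cyc,\quad\beta(y\,Dc)=[y,c],
\]
with $\beta D=0$ and $D\beta=0$. In degree $0$ we have $DW=\sum_a\partial_aW\,Da$.

\begin{enumerate}
\item[(F1)] The category $E$ is $A_\infty$-quasi-isomorphic to the full dg subcategory of the dg derived category of $A$ on the simple modules \cite[Appendix~A]{VdB}. These modules have finitely generated cofibrant resolutions, so the topology of $A$ plays no role here; see also \cite{KL}.
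\item[(F2)] Hochschild homology, negative cyclic homology and the Connes map $B\colon HH_n\to HC^-_{n+1}$ are invariant under $A_\infty$-quasi-equivalences and under passing to the thick closure \cite{Kel}, \cite[Sections 3 and 4]{She}.
\item[(F3)] The normalized mixed complex of $E$ is the direct sum of that of $S$ and a reduced part. The dual of the reduced part is $\m_\cyc\oplus\Omega[1]$, with Hochschild differential given by $d$ and $\beta$, and Connes operator given by $D$. The two summands are dual to the chains $1[f_1|\cdots|f_n]$ and $f_0[f_1|\cdots|f_n]$ with $f_j\in(V[1])^*$. See \cite{Qui} and \cite[Section~7.2 and Appendix~D]{VdB}.
\end{enumerate}

Since $A$ lives in nonpositive degrees, (F3) shows that the linear forms $\lambda$ on the reduced part of $HC^-_{-2}(E)$ are represented by the triples
\begin{equation}\label{eq:triple}
(z,\eta,W)\in\m^{-2}_\cyc\oplus\Omega^{-1}\oplus\m^0_\cyc,\qquad dz=-\beta\eta,\qquad d\eta=DW .
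\end{equation}
Other sign conventions only change the signs of $\eta$ and $W$.

By (F1) and (F2), a linear form $\lambda$ on $HC^-_{-2}(E)$ is the same as one on $HC^-_{-2}$ of the dg enhancement of $\Dfd A$. It defines, for $X\in\Dfd A$,
\[
\Tr_\lambda\colon\Hom^3(X,X)\longrightarrow HH_{-3}\xrightarrow{\ B\ }HC^-_{-2}\xrightarrow{\ \lambda\ }k,
\]
and these maps vanish on graded commutators. For a cocycle $f\in E^3$ we have $Bf=1[f]$. So, up to sign, $\Tr_\lambda(f)$ is the value of $f$ on the linear part of $z$, where $(z,\eta,W)$ represents the reduced part of $\lambda$. We call $\lambda$ \emph{nondegenerate} if all the pairings
\begin{equation}\label{eq:pairing}
\Hom^{3-n}(Y,X)\times\Hom^n(X,Y)\to k,\qquad(f',f)\mapsto\Tr_\lambda(f'f),
\end{equation}
with $X,Y\in\Dfd A$, are perfect. The existence of a nondegenerate $\lambda$ is invariant under derived Morita equivalence.

\begin{prop}\label{prop:recognize}
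Let $A$ be a minimal model of Ginzburg type. Then there are a reduced potential $W$ on $Q$ and a continuous isomorphism of dg algebras $\Gamma_{Q,W}\to A$ which is the identity on $\widehat{kQ}$.
\end{prop}

\begin{proof}
Let $A$ be derived Morita equivalent to $\Gamma_{Q',W'}$, and let $E'$ be the Koszul dual of the latter. The triple $(t,\sum a^*Da,W')$ satisfies \eqref{eq:triple}, so it defines a form $\lambda'$. Evaluating $m_2$ on $t$ gives a perfect pairing on $E'$, because $dt=\sum[a,a^*]$. This pairing is compatible with $m_1$, so it is perfect on $H^*E'$. Thus \eqref{eq:pairing} is perfect when $X$ and $Y$ are simple. The pairings are natural in $X$ and $Y$ up to sign, so the five lemma shows that $\lambda'$ is nondegenerate.

It follows that $A$ has a nondegenerate form $\lambda$. Let $(z,\eta,W)$ represent its reduced part, and write
\[
\eta=\sum_{a\in Q_1}\xi_a\,Da+\sum_{|c|=-1}y_c\,Dc,\qquad y_c\in A^0 .
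\]
Put $y=\sum_{|c|=-1}y_c\,c$. Each path in $y$ contains exactly one arrow of degree $-1$, so $\eta-Dy$ involves only the $Da$ with $a\in Q_1$. The triple $(z,\eta-Dy,W-dy)$ again satisfies \eqref{eq:triple}, with the same $z$. We may therefore assume that $\eta=\sum_a\xi_a\,Da$. With $x=\sum_aa\,\xi_a$, the equations \eqref{eq:triple} become
\[
dz=x-rx,\qquad dx=\sh W .
\]

Since $A$ is minimal, $E=H^*E$. Perfectness of the pairing of $E^0$ with $E^3$ says that the linear parts of the $iz$ form a basis of $V^{-2}$. By minimality again, the pairing of $E^1$ with $E^2$ is given by the quadratic part of $dz=\sum_a[a,\xi_a]$. Its perfectness says that the linear parts of the $\xi_a$ form a basis of $V^{-1}$. Lemma~\ref{lem:pair} now gives the isomorphism. Finally $\sh W=dx$ lies in $\m^3$, so the terms of $W$ of length at most $2$ can be dropped.
\end{proof}

\section{Main result}\label{sec:main}

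\begin{thm}\label{thm:main}
Let $(Q,W)$ be a quiver with reduced potential, and let a finite group $G$ act on $\Gamma=\Gamma_{Q,W}$ by dg automorphisms, with twist $\chi$. Let $P$ be a Sylow $p$-subgroup of $G$, with $P=1$ if $p=0$. The following are equivalent.
\begin{enumerate}
\item The dg algebra $\Gamma G$ is of Ginzburg type.
\item For some full idempotent $e$, the dg algebra $e\,\Gamma G\,e$ is isomorphic to the Ginzburg dg algebra of a quiver with potential.
\item The action is tame, $\chi$ is inner, and there is an equivariant isomorphism of dg algebras $\Gamma_{Q,W'}\to\Gamma$ inducing the identity on $S$ and $\m/\m^2$. Here $G$ acts on $\Gamma_{Q,W'}$ by the linear part of the given action, and $W'\in\Cyc_Q$ satisfies $g(W')=\chi(g)W'$ for all $g\in G$.
\item The action is tame, $\chi$ is inner, and $\Gamma P$ is of Ginzburg type.
\end{enumerate}
In this case one can take the quiver with potential $(Q_G,\Theta(uW'))$ in \textup{(2)}, with the isomorphism of Theorem~\ref{thm:iso}.
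\end{thm}

\begin{proof}
The implication (3)$\Rightarrow$(2) and the last sentence are Theorem~\ref{thm:iso}, and (2)$\Rightarrow$(1) is clear. By Proposition~\ref{prop:tame}, we may assume for the rest that the action is tame.

Take $\alpha$ as in Lemma~\ref{lem:linearize}. Let $A$ be the graded algebra underlying $\Gamma$, with the differential $\alpha^{-1}d\alpha$, which we call $d$ from now on. Then $A$ is a minimal model with a linear action, and $\alpha\colon A\to\Gamma$ is an equivariant isomorphism. In $A$ we have
\[
dt\equiv\sum[a,a^*]\pmod{\m^3},\qquad g(t)=\chi(g)t .
\]

Let $\cZ$ be the set of triples $(z,x,W')\in A^{-2}_\cyc\times(MA^{-1})_\cyc\times\Cyc_Q$ such that
\begin{equation}\label{eq:Z}
z\equiv t\pmod{\m^2},\qquad dz=x-rx,\qquad dx=\sh W' .
\end{equation}
This is an affine space, possibly empty. Since $\chi(g)$ is central, \eqref{eq:chi} shows that $g\star\zeta=\chi(g)^{-1}g(\zeta)$ is an affine action of $G$ on $\cZ$.

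\emph{Step 1: a fixed point in $\cZ$ gives an isomorphism as in \textup{(3)}.} Let $(z,x,W')$ be fixed, with $x=\sum a\,\xi_a$. The quadratic part of $dz=x-rx$ shows that $\xi_a\equiv a^*$ modulo $\m^2$. Lemma~\ref{lem:pair} therefore gives an isomorphism $\Gamma_{Q,W'}\to A$ inducing the identity on $S$ and $\m/\m^2$. The equation $g(z)=\chi(g)z$ shows that the span of the $iz$ is stable under $G$. The equation $\sum g(a)g(\xi_a)=\chi(g)\sum a\,\xi_a$ shows the same for the span of the $\xi_a$. The action transported to $\Gamma_{Q,W'}$ is thus linear, so it is the linear part of the given action. Moreover $g(W')=\chi(g)W'$.

\emph{Step 2: if $AG$ is of Ginzburg type, then $\chi$ is inner and $\cZ$ has a fixed point.} Let $\Lambda=AG$. Proposition~\ref{prop:recognize} applies to the minimal model $e\Lambda e$, and identifies it with a Ginzburg dg algebra on $Q_G$. Apply $\Nm$ to $\sum t_v$, to $\sum bb^*$ and to a representative of the potential. By Lemma~\ref{lem:theta} we obtain $z,x,w\in\Lambda^L$ with
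\[
x=\sum_{a\in Q_1}a\,x_a,\quad x_a\in\source(a)\Lambda\target(a),\qquad dz=x-rx,\qquad dx=\sh w .
\]

The linear part of $z$ is $ut$ for a unique $u\in L$. It commutes with $L$, and $e_vut\neq0$ for all $v$. The set $\{l\in L\mid lut=0\}$ is then a two-sided ideal containing no $e_v$. So it is zero, and $u$ is a unit. As $ut$ commutes with $S$ and $G$, the unit $u$ commutes with $S$ and satisfies $gug^{-1}=\chi(g)^{-1}u$.

Let $y_a\in M^*G$ be the linear part of $x_a$. The quadratic part of $dz=x-rx$ splits into
\[
\sum_aua^*a=\sum_ay_a\,a,\qquad\qquad\sum_aua\,a^*=\sum_aa\,y_a .
\]
The first equation gives $y_a=ua^*$, and the second then gives $ua=au$. Hence $\chi$ is inner.

For $y\in\Lambda$, let $\pi(y)\in A$ be the component of $u^{-1}y$ at $1\in G$. The map $\pi$ commutes with $d$. It is a morphism of $A^0$-bimodules, because $u$ commutes with $A^0$, and so it commutes with $r$ and $\sh$. Since $\pi(ut)=t$, the triple $(\pi z,\pi x,\pi w)$ lies in $\cZ$. For $y\in\Lambda^L$ we have $g(u^{-1}y)g^{-1}=\chi(g)u^{-1}y$, hence $g(\pi y)=\chi(g)\pi(y)$. The triple is therefore fixed.

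Steps 1 and 2 prove (1)$\Rightarrow$(3).

\emph{Step 3: \textup{(3)} and \textup{(4)} are equivalent.} Assume (4). Step 2 for the group $P$ gives a $P$-fixed point $\zeta\in\cZ$. The barycenter $[G:P]^{-1}\sum_{g\in G/P}g\star\zeta$ is fixed by $G$, so (3) follows from Step~1.

Assume (3). By Theorem~\ref{thm:iso}, it is enough to show that the twist of the action of $P$ is inner. Let $K$ be a connected component of $Q$, with idempotent $1_K$ and stabilizer $P_K$. The value of $\chi$ on $K$ is a homomorphism $P_K\to k^\times$, which is trivial because $P_K$ is a $p$-group. Hence
\[
u=\sum_K\sum_{g\in P/P_K}\chi(g)\,g(1_K)
\]
is a well-defined central unit of $kQ$, where $K$ runs over representatives of the $P$-orbits. By \eqref{eq:chi}, $g(u)=\chi(g)^{-1}u$ for all $g\in P$.
\end{proof}

In general the last condition in (3) is the solvability of a linear system, namely \eqref{eq:Z} together with invariance under $P$. It takes a closed form in the corollaries below.

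\begin{rmk}\label{rmk:reduction}
The case where $W$ has quadratic terms reduces to the theorem. By Proposition~\ref{prop:tame} and Lemma~\ref{lem:linearize}, we may replace $\Gamma$ by a model $A$ with a tame linear action. The component $d_1\colon V\to V$ of $d$ is nonzero only on $M^*$. Averaging as in \eqref{eq:average}, choose a $G$-stable bimodule complement $U$ of $\ker d_1$ in $M^*$.

The quotient $A'$ of $A$ by the closed ideal generated by $U$ and $dU$ is a minimal model on $V/(U\oplus d_1U)$. The equivariant map $A\to A'$ is a quasi-isomorphism on each $\m^n/\m^{n+1}$ by the K\"unneth formula, hence a quasi-isomorphism by completeness. So $AG$ and $A'G$ are quasi-isomorphic. By Proposition~\ref{prop:recognize}, $A'$ is the Ginzburg dg algebra of a quiver with reduced potential.
\end{rmk}

\begin{cor}\label{cor:nonmodular}
In the situation of Theorem~\ref{thm:main}, suppose that $|G|\neq0$ in $k$. Then $\Gamma G$ is of Ginzburg type if and only if $\chi$ is inner. If moreover $Q$ is connected and the linear part of no $g\neq1$ acts on $kQ$ as conjugation by a unit of $S$, this holds if and only if $\chi=1$.
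\end{cor}

\begin{proof}
The first claim is (4) with $P=1$. For the second, let $u=\sum_gu_gg$, with $u_g\in S$, commute with $kQ$. Then $u_g\,g(y)=y\,u_g$ for all $y\in kQ$. Taking vertices for $y$ shows that $g$ fixes the support of $u_g$ pointwise. Taking arrows shows that this support is a union of connected components. So $u_g$ is zero or a unit, and in the latter case $g$ is conjugation by $u_g^{-1}$. Thus $u=u_1$ is a scalar, and $\chi=1$.
\end{proof}

\begin{cor}\label{cor:homogeneous}
Let $W$ be an invariant potential all of whose cycles have the same length $n\geq3$, and consider the standard action. Then $\Gamma_{Q,W}G$ is of Ginzburg type if and only if the action is tame and $\sh W=\sh W'$ for some $W'\in\Cyc_Q$ fixed by $G$.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{thm:iso}. Conversely, let $\Psi\colon\Gamma_{Q,W'}\to\Gamma_{Q,W}$ be as in Theorem~\ref{thm:main}(3). The element $\Psi(a^*)-a^*$ has degree $-1$ and lies in $\m^2$, so its differential lies in $\m^n$. Hence $\Psi(\partial_aW')\equiv\partial_aW$ modulo $\m^n$. Since $\Psi$ is the identity on each $\m^j/\m^{j+1}$, we get $\partial_aW'\equiv\partial_aW$ modulo $\m^n$. Now replace $W'$ by its component of length $n$.
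\end{proof}

We can now determine the exact range of the theorems of \cite{GPP,LM1}. Two vertices lie in the same \emph{strongly connected component} if each can be reached from the other by a path, possibly of length zero.

\begin{thm}\label{thm:sharp}
Let a finite group $G$ act on $kQ$ preserving $Q_0$ and $M$, and consider standard actions.
\begin{enumerate}
\item For any invariant potential $W$, the dg algebra $\Gamma_{Q,W}G$ is derived Morita equivalent to the Ginzburg dg algebra of a hyperpotential if and only if the stabilizer of every vertex has order invertible in $k$.
\item The dg algebra $\Gamma_{Q,W}G$ is of Ginzburg type for every invariant potential $W$ if and only if the stabilizer of every strongly connected component of $Q$ has order invertible in $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{prop:tame} together with Theorem~\ref{thm:iso}.

For (2), suppose first that the stabilizer $G_K$ of each strongly connected component $K$ has invertible order. Then the action is tame. Write a representative of $W$ as $\sum_KW_K$, with $W_K$ supported on $K$. Summing $|G_K|^{-1}\sum_{g\in G}g(W_K)$ over representatives $K$ of the orbits gives a representative of $W$ which is fixed by $G$. So Theorem~\ref{thm:iso} applies.

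Conversely, suppose that an element $g$ of order $p$ stabilizes a strongly connected component. By (1) we may assume that the action is tame. We construct an invariant potential which fails the test of Corollary~\ref{cor:homogeneous}.

The group $\langle g\rangle$ acts freely on $Q_0$, so after a change of basis in $M$ it permutes the arrows. Choose a vertex $i$ of the component and a path $q$ from $g(i)$ to $i$. Then $g$ sends the cycle $q\,g(q)\cdots g^{p-1}(q)$ to one of its rotations. This cycle is a power of a cycle $c$ which is not a proper power, and $g(c)$ is a rotation of $c$ different from $c$. Let $n$ be the length of $c$. Its $n$ rotations are distinct, so $n=pm$ for some $m$. After replacing $g$ by a power, we have $g(c)=r^m(c)$.

We view cycles of length $n$ as elements of $M^{\otimes_kn}$. The finite set
\[
O=\{h(r^jc)\mid h\in G,\ 0\leq j<n\}
\]
consists of pure tensors, and $r$ permutes it with orbits of size $n$. The operator $\gamma=g^{-1}r^m$ satisfies $\gamma^p=1$, permutes $O$, and fixes $c$. If $y\in O$ is fixed by $\gamma$, then each of its blocks of length $m$ is proportional to the image under $g$ of the previous one. Extracting a $p$-th root of a scalar, we can write
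\[
y=w_y\otimes g(w_y)\otimes\dots\otimes g^{p-1}(w_y),\qquad w_y\in M^{\otimes m}.
\]
The $w_y$ are distinct and nonzero. Choose a linear form $f$ on $M^{\otimes m}$ taking distinct nonzero values on them, and put
\[
F=f\otimes fg^{-1}\otimes\dots\otimes fg^{1-p}.
\]
Then $F\gamma=F$, and $F(y)=f(w_y)^p$ whenever $\gamma y=y$. The set $\{y\in O\mid F(y)=F(c)\}$ is thus stable under $\gamma$, with $c$ as its only fixed point. Its cardinality is congruent to $1$ modulo $p$.

Consider the power sums $\sigma_l=\sum_{y\in O}F(y)^l$ for $l\geq1$. The nonzero value $F(c)$ occurs with a multiplicity which is nonzero in $k$. By the Vandermonde determinant, no $|O|$ consecutive $\sigma_l$ can all vanish. In particular $\sigma_l\neq0$ for some $l$ which is not a power of $p$. Since $\sigma_{pl}=\sigma_l^p$, we can choose $l\geq2$ prime to $p$ with $\sigma_l\neq0$.

Let $W=\sum y^l$, where $y$ runs over representatives of the $r$-orbits in $O$. For pure tensors $r(y^l)=(ry)^l$. Hence the potential $W$ does not depend on the representatives and is invariant under $G$. It is homogeneous of length $nl\geq4$, and
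\[
\sh W=l\sum_{y\in O}y^l,\qquad\qquad F^{\otimes l}(\sh W)=l\,\sigma_l\neq0 .
\]
On the other hand $F^{\otimes l}\circ g^{-1}r^m=F^{\otimes l}$, so the linear form $F^{\otimes l}\circ\sh$ is invariant under $g$. It therefore vanishes on the image of $1+g+\dots+g^{p-1}$. This image contains every $G$-fixed combination of cycles of length $nl$, because $\langle g\rangle$ permutes these cycles freely. By Corollary~\ref{cor:homogeneous}, $\Gamma_{Q,W}G$ is not of Ginzburg type.
\end{proof}

As in \cite{AP,GPP}, there is a consequence for the cluster categories $\mathcal C_{Q,W}=\perf\Gamma_{Q,W}/\Dfd\Gamma_{Q,W}$.

\begin{cor}
Under the equivalent conditions of Theorem~\ref{thm:main}, put $W_G=\Theta(uW')$. Then induction and restriction give triangle functors $\mathcal C_{Q,W}\to\mathcal C_{Q_G,W_G}$ and $\mathcal C_{Q_G,W_G}\to\mathcal C_{Q,W}$.
\end{cor}

\begin{proof}
Both functors preserve $\perf$ and $\Dfd$, since $\Gamma G$ is free of finite rank over $\Gamma$ on either side.
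\end{proof}

\section{Examples}\label{sec:example}

\subsection{Dependence on the characteristic}
Let $Q$ have vertices $1,2,3$ and an arrow $a_{ij}\colon j\to i$ for all $i\neq j$. The symmetric group $G=\mathfrak S_3$ permutes the indices and fixes the potential
\[
W=a_{12}a_{23}a_{31}+a_{13}a_{32}a_{21}.
\]
If $p=2$ the action is not tame, so $\Gamma_{Q,W}G$ is not derived Morita equivalent to any model.

Let $p\neq2$. Take $\tilde I=\{1\}$, and put $s=(2\,3)$ and $h=(1\,2\,3)$. The quiver $Q_G$ has two vertices $\pm$, given by the idempotents $(1\pm s)/2$ at the vertex $1$, and $\tau_\pm=1/2$. With $y=a_{12}h$, its four arrows are $b_{\epsilon\epsilon'}=e_\epsilon ye_{\epsilon'}$. The component of $\sh W$ at the vertex $1$ is $y^3+sy^3s$. Hence
\[
\omega_G=e_+y^3e_++e_-y^3e_-=b_{++}^3+b_{--}^3+\sh\big(b_{++}b_{+-}b_{-+}+b_{--}b_{-+}b_{+-}\big).
\]
If also $p\neq3$, this comes from the potential
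\[
W_G=\tfrac13\big(b_{++}^3+b_{--}^3\big)+b_{++}b_{+-}b_{-+}+b_{--}b_{-+}b_{+-}.
\]

If $p=3$, the isomorphism $\Gamma(Q_G,\omega_G)\cong e\,\Gamma_{Q,W}G\,e$ still holds. But the $G$-fixed combinations of cycles of length $3$ are the multiples of $\sh W$, and $\sh\sh W=0$. By Corollary~\ref{cor:homogeneous}, no potential on any quiver describes $\Gamma_{Q,W}G$, even up to derived Morita equivalence. By contrast, the element $\sum_{i\neq j}(a_{ij}a_{ji})^2$ is fixed by $G$. For this potential, Theorem~\ref{thm:iso} gives the potential $e_+(ys)^4e_++e_-(ys)^4e_-$ on $Q_G$, also when $p=3$.

\subsection{A nontrivial inner twist}
Let $p\neq2$. Let $Q$ have vertices $i,j$ and arrows $a_1,a_2\colon i\to j$ and $b_1,b_2\colon j\to i$, and let
\[
W=a_1b_1a_2b_2-a_1b_2a_2b_1.
\]
Define an involution $h$ of $\Gamma_{Q,W}$ by $i\leftrightarrow j$, $a_l\leftrightarrow b_l$, $a_l^*\leftrightarrow-b_l^*$ and $t_i\leftrightarrow-t_j$. It sends the potential to its negative, and $\chi(h)=-1$. By Corollary~\ref{cor:nonmodular}, $\Gamma_{Q,W}\langle h\rangle$ is not of Ginzburg type.

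Let $g$ fix the vertices and $t$, and multiply the arrows of degrees $0$ and $-1$ by $-1$. Put $G=\langle g,h\rangle\cong(\mathbb Z/2\mathbb Z)^2$. The unit $u=(i-j)g$ commutes with $kQ$ and with $g$, and $huh^{-1}=-u$. The twist of $G$ is therefore inner, and $\Gamma_{Q,W}G$ is of Ginzburg type although $G$ does not fix $W$. In particular, innerness of $\chi$ cannot be replaced by $\chi=1$ in Theorem~\ref{thm:main}.

\section{Index of notations}\label{sec:index}

\begin{center}
\begin{tabular}{|c|p{8.5cm}|l|}
\hline
Symbol & Description & Reference\\ \hline\hline
$S,V,M,\m$ & Vertex span, arrow spans and arrow ideal of a model. & Definition~\ref{def:model}\\ \hline
$r,\sh$ & Rotation, and sum of all rotations. & Section~\ref{subsec:basics}\\ \hline
$\Cyc_Q$ & Combinations of cycles, not taken up to rotation. & Section~\ref{subsec:qp}\\ \hline
$\Gamma(Q,\omega)$ & Ginzburg dg algebra of a hyperpotential. & Section~\ref{subsec:qp}\\ \hline
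$\chi,u$ & The twist, and a unit making it inner. & Definition~\ref{def:inner}\\ \hline
$\Lambda,L$ & The skew group algebras $AG$ and $SG$. & Section~\ref{sec:sga}\\ \hline
$Q_G,e_v,e,\tau_v$ & The new quiver, its idempotents and their weights. & Notation~\ref{not:QG}\\ \hline
$\Theta,\Nm$ & Inverse bijections between $\Lambda^L$ and $(e\Lambda e)_\cyc$. & Definition~\ref{def:theta}\\ \hline
$f_b,\mu^b_{g,a}$ & The dual of an arrow of $Q_G$, and its coordinates. & Notation~\ref{not:f}\\ \hline
$\omega_G,W_G,\Phi$ & The new hyperpotential, potential and isomorphism. & Theorem~\ref{thm:iso}\\ \hline
\end{tabular}
\end{center}

\end{document}
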